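\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A short proof of macroscopic stability\\ for nonfinite range kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Mountford,
Ravishankar \& Saada (2010) on the macroscopic stability of
one-dimensional attractive particle systems whose jump kernel has a
finite first moment. No individual discrepancy is followed in time.
Instead, a deterministic inequality bounds the growth of the distance
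between two coupled systems by the square root of the number of
crossings of opposite discrepancies, and this number is controlled
through its mean.
\end{abstract}

\section{Introduction}

This note concerns the macroscopic stability of conservative attractive
particle systems on $\IZ$: two coupled copies whose initial profiles are
close should remain close. The constructive approach to hydrodynamics of
\cite{bgrs1,bgrs2,bgrs3} uses this property to reduce general initial
profiles to step functions. Mountford, Ravishankar and Saada \cite{mrs}
established it for jump kernels of unbounded range. Our purpose is to
give a simpler proof of their theorem.

The model is that of \cite{mrs}. Configurations are elements of
${\bf X}=\{0,\dots,K\}^{\IZ}$, and the generator acts on local functions by
\[
\mathcal{L}f(\eta)=\sum_{x\ne y}p(y-x)\,b(\eta(x),\eta(y))
\left[f(\eta^{x,y})-f(\eta)\right],
\]
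where $\eta^{x,y}$ is $\eta$ with one particle transferred from $x$ to
$y$. The probability $p$ on $\IZ$ and the rates $b\ge 0$ are subject to
the following conditions.
\begin{itemize}
\item[{\em (A1)}] The support of $p$ has greatest common divisor $1$.
\item[{\em (A2)}] $\sum_z|z|p(z)<\infty$ and $\sum_z zp(z)>0$.
\item[{\em (A3)}] $b(0,\cdot)=b(\cdot,K)=0$ and $b(1,K-1)>0$.
\item[{\em (A4)}] $b(i,j)$ is nondecreasing in $i$ and nonincreasing in $j$.
\end{itemize}

All processes are built on one Harris system (see \cite{bgrs3}). Put
$B=\max_{0\le i,j\le K}b(i,j)$. For each $x\neq y$, independently,
\emph{arrows} $x\to y$ occur at the times of a Poisson process of rate
$Bp(y-x)$, and each arrow carries its own independent uniform variable
$U\in(0,1]$. The arrow turns the current configuration $\eta$ into
$\eta^{x,y}$ if $U\le b(\eta(x),\eta(y))/B$, and otherwise does nothing.
We say that it \emph{touches} $x$ and $y$, and has displacement $y-x$ and
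length $|y-x|$. The arrows of displacement $z$ touching a given site thus
have rate $2Bp(z)$. Two processes driven by the same arrows form a strong
Markov process, the basic coupling.

Macroscopic stability says that, for such a pair, the distance
\[
\Delta_N(\eta,\xi)=N^{-1}\sup_{x\in\IZ}
\Big|\sum_{y\le x}\big(\eta(y)-\xi(y)\big)\Big|
\]
is unlikely to increase appreciably when the scaling parameter $N$ is
large. If discrepancies of opposite types cannot pass each other, the
distance does not increase at all. This is the case for the nearest
neighbour models treated in \cite{gs} and for the directed exclusion
process \cite{sss}. For general $p$ they do pass each other. Bramson and
Mountford \cite[Section 3]{bm}, to whom the property is due, overcame
this for finite range exclusion processes by following labelled
particles. The proof in \cite{mrs}, the only one we know for unbounded
range, develops their method. We refer to \cite{review} for a survey of
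the applications and to \cite{abbs} for a multilane version.

The theorem is stated in Section \ref{result} and proved in Section
\ref{discrepancies}, apart from an elementary lemma on coalescence whose
proof occupies Section \ref{remaining}.

\section{The result}\label{result}

Let $\eta^1_.$ and $\eta^2_.$ be driven by the same Harris system, and set
\[
d_t(x)=\eta^1_t(x)-\eta^2_t(x),\qquad \Phi_t(x)=\sum_{y\ge x}d_t(y).
\]
All constants below may depend on $p$, $b$ and $K$.

\begin{thm}\label{main}
Assume (A1)--(A4). For all $\epsilon,\kappa>0$ there are
$c,C\in(0,\infty)$ such that, for all $N\in\IN$ and all initial
configurations with
\begin{equation}\label{hyp}
\sum_{x\in\IZ}|\eta^1_0(x)-\eta^2_0(x)|\le\kappa N,
\end{equation}
we have
\begin{equation}\label{concl}
\Prob\Big(\sup_{0\le t\le N}\,\sup_{x\in\IZ}\Phi_t(x)
-\sup_{x\in\IZ}\Phi_0(x)>\epsilon N\Big)\le Ce^{-cN}.
\end{equation}
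\end{thm}

This contains \cite[Theorem 2]{mrs}, which gives the same bound for each
fixed $t\in[0,N]$ when both initial configurations vanish outside
$(-LN,LN)$. Indeed, \eqref{hyp} then holds with $\kappa=K(2L+1)$.
Theorem \ref{main} can therefore be used unchanged in the derivation of
the strong hydrodynamic limit \cite[Theorem 3]{mrs}, which we do not
repeat.

The idea of the proof is as follows. To raise the maximum of $\Phi$ by
$r$, one has to create an area of order $r^2$ above the initial maximum.
When this area is suitably measured, each crossing of two opposite
discrepancies adds at most $2$ to it. A rise of $\epsilon N$ therefore
needs of order $N^2$ crossings. But up to time $N$, long jumps produce
only a small multiple of $N^2$ crossings, by {\em (A2)}. Short jumps
produce $O(N)$ crossings on average, because each comes with a chance of
destroying two of the $O(N)$ discrepancies.

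\section{Discrepancies}\label{discrepancies}

As in \cite{mrs}, we say that site $x$ carries $d_t(x)^+$ discrepancies
of type 1/2 and $d_t(x)^-$ discrepancies of type 2/1 at time $t$. So a
site carries at most $K$ discrepancies, all of one type. Throughout this
section $n>0$ is an upper bound on the initial number of discrepancies.
No constant will depend on $n$ or on the initial configurations.

An arrow $x\to y$ changes $d$ only if exactly one process uses it. Say
this is $\eta^1$, the other case being symmetric. Then $d(x)$ decreases
by one and $d(y)$ increases by one. Just before the jump we had
$b(\eta^1(x),\eta^1(y))>b(\eta^2(x),\eta^2(y))$, hence $d(x)>0$ or
$d(y)<0$ by {\em (A4)}. If only one of these two inequalities holds, one
discrepancy goes from one end of the arrow to the other; we call this a
\emph{move}. If both hold, two opposite discrepancies disappear, one at
each end; we call this a \emph{coalescence}. In particular there are
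never more than $n$ discrepancies, and there are at most $n/2$
coalescences in all. Since only arrows touching a discrepancy can change
$d$, it changes at rate at most $2Bn$.

Opposite discrepancies that are not too close have a chance to produce a
coalescence. We need the following variant of \cite[Lemma 3.1]{bm}, which
is proved in Section \ref{remaining}.

\begin{lemma}\label{coal}
There is $M_0\ge 1$ such that for every integer $\ell\ge M_0$ one can
find a finite set $P_\ell\subset\IZ$ and $q_\ell>0$ with the following
property. If sites $x$ and $x+\ell$ carry discrepancies of opposite types
at time $0$, then with probability at least $q_\ell$ some arrow with both
ends in $x+P_\ell$ causes a coalescence during $(0,1]$.
\end{lemma}

Fix an integer $m\ge M_0$, to be chosen later. We represent the
discrepancies by \emph{letters} placed on the real line:
\begin{center}
\begin{tabular}{l}
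a 1/2 discrepancy at $x$ gives a letter $+1$ at the point $x+2m+\frac12$;\\[2pt]
a 2/1 discrepancy at $y$ gives a letter $-1$ at the point $y$.
\end{tabular}
\end{center}
The shift makes nearby letters of opposite signs correspond to
discrepancies far enough apart for Lemma \ref{coal} to apply.

In a move, one letter travels from a point $u$ to a point $v$. We regard
a coalescence as a letter $+1$ travelling from its position $u$ to the
position $v$ of a letter $-1$, after which both are erased. In either
case we count one \emph{crossing} for each letter that lies strictly
between $u$ and $v$ and has sign opposite to the travelling letter. Let
$\Gamma_t$ be the total number of crossings during $(0,t]$. Letters of a
given sign lie on a translate of $\IZ$, at most $K$ to a point, so
\begin{equation}\label{onearrow}
\text{an arrow of length $r$ causes at most $\min\{n,K(r+2m)\}$ crossings.}
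\end{equation}

\begin{remark}
The proofs in \cite{bm,mrs} estimate the increase of $\Phi$ along the
trajectory of each label. For this, \cite{mrs} needs relabelling rules,
windows delimited by stopping times, and a classification of the ways in
which a label can be overtaken. All of these are replaced here by Lemma
\ref{area}, which, together with the shift, is the new ingredient. It is
a variation on the classical link between the inversions of a word and
the area under a lattice path. The other two ideas are standard. Bounding
the time that opposite discrepancies spend near each other by the number
of coalescences goes back to \cite{lig,rez}. Passing from a uniform bound
on the mean to an exponential bound is the principle of Khas'minskii's
lemma \cite{kh}. No result of these papers is assumed.
\end{remark}

\begin{lemma}\label{area}
For all $t\ge0$,
\[
\sup_{x\in\IZ}\Phi_t(x)\le\sup_{x\in\IZ}\Phi_0(x)+3Km+2\sqrt{\Gamma_t}.
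\]
\end{lemma}

\begin{proof}
Read the letters present at time $t$ from right to left. Let
$s_0=0,s_1,s_2,\dots$ be the partial sums of the resulting finite word,
and let $H_t$ be their maximum. Letters at the same point have the same
sign, so $H_t$ is the maximum over $u\in\IR$ of the sum of the letters in
$[u,\infty)$. That sum equals
\[
\Phi_t(\lceil u\rceil)+\sum_{u-2m-\frac12\le x<u}d_t(x)^+ ,
\]
where the last sum has at most $2m+1\le 3m$ terms. Hence
\begin{equation}\label{compare}
\sup_x\Phi_t(x)\le H_t\le\sup_x\Phi_t(x)+3Km .
\end{equation}

Define the \emph{area} of a word to be $\sum_k(s_k-H_0)^+$. It vanishes
at time $0$. The word evolves by two operations.
\begin{itemize}
\item A travelling letter is exchanged with its neighbour. If their signs
agree, the word is unchanged. Otherwise this is a crossing; it changes a
single partial sum by $\pm2$, and adds at most $2$ to the area.
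\item Two neighbouring letters of opposite signs are erased. This deletes
two terms from the list of partial sums and leaves the others unchanged,
so the area does not increase.
\end{itemize}
The area at time $t$ is therefore at most $2\Gamma_t$. On the other hand,
if $H_t=H_0+h$ with $h\ge1$, then the partial sums, which start from
$0\le H_0$ and have steps $\pm1$, take each of the values
$H_0+1,\dots,H_0+h$. So the area is at least $1+\dots+h\ge h^2/2$.
Thus $H_t\le H_0+2\sqrt{\Gamma_t}$, and \eqref{compare} concludes the proof.
\end{proof}

We next bound the mean number of crossings.

\begin{lemma}\label{mean}
Let $\theta_m=6KB\sum_{|z|>m}|z|p(z)$. There is a finite constant $C_m$
such that $\Exp\Gamma_T\le n(C_m+\theta_mT)$ for all $T\ge 0$.
\end{lemma}

\begin{proof}
Call an arrow \emph{long} if its length exceeds $m$, and \emph{short}
otherwise. Arrows of displacement $z$ touching a discrepancy have rate at
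most $2Bnp(z)$. If they are long, each causes at most $3K|z|$ crossings,
by \eqref{onearrow}. So long arrows contribute at most $n\theta_mT$ to
$\Exp\Gamma_T$.

A short arrow causes at most $3Km$ crossings, and at most $n/2$ arrows
cause a coalescence. It remains to count the short arrows that cause a
move with at least one crossing. Call $(x,y)$ a \emph{critical pair} if
$x$ carries a 1/2 discrepancy, $y$ carries a 2/1 discrepancy, and their
letters are at distance less than $m$, that is,
\[
m<y-x\le 3m .
\]
Let $G_t$ be the number of critical pairs at time $t$. The arrows to be
counted touch a site of a pair that is critical just before they occur,
so their rate is at most $4BG_t$.

Put $q=\min_{m<\ell\le3m}q_\ell$ and $R=\sum_{m<\ell\le3m}|P_\ell|$, and
let $D_t$ be the number of coalescences during $(0,t]$. If $(x,x+\ell)$
is critical at time $t$, then by Lemma \ref{coal} a coalescence takes
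place in $x+P_\ell$ during $(t,t+1]$ with conditional probability at
least $q$. A given site belongs to $x+P_\ell$ for only $R$ choices of
$(x,\ell)$, so each coalescence is counted at most $R$ times. Hence
$q\,\Exp G_t\le R\,\Exp(D_{t+1}-D_t)$, and
\[
\int_0^T\Exp G_t\,dt\le\frac Rq\int_T^{T+1}\Exp D_t\,dt\le\frac{Rn}{2q}.
\]
The lemma follows with $C_m=3Km\left(\frac12+2BR/q\right)$.
\end{proof}

Since this bound is uniform in the initial configurations, it can be
iterated.

\begin{lemma}\label{tail}
For every $\delta>0$ one can choose $m\ge M_0$ and $T,c>0$ so that
\[
\Prob(\Gamma_t>20\,\delta nt)\le e^{-ct}\qquad\text{for all }t\ge T.
\]
\end{lemma}

\begin{proof}
By {\em (A2)} we can take $m$ with $\theta_m\le\delta/2$. Then take $T$
with $\delta T\ge\max\{1,2C_m\}$, and put $a=\delta nT$. Lemma \ref{mean}
gives $\Exp\Gamma_T\le a$, and by \eqref{onearrow} the jumps of $\Gamma$
are at most $n\le a$.

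Let $\tau_0=0$ and
$\tau_{j+1}=\inf\{t\ge\tau_j:\Gamma_t\ge\Gamma_{\tau_j}+4a\}$, with
$\inf\emptyset=\infty$. Between two consecutive such times $\Gamma$
increases by at most $5a$, so $\Gamma_t\le5ka$ whenever $t\le\tau_k$.
If $\tau_j<\infty$, there are still at most $n$ discrepancies at time
$\tau_j$. By the strong Markov property and Markov's inequality, the
event $\tau_{j+1}-\tau_j\le T$ then has conditional probability at most
$1/4$. Hence
\[
\Exp\, e^{-\tau_{j+1}/T}\le\Big(\frac14+\frac1e\Big)\Exp\, e^{-\tau_j/T}
\le\frac23\,\Exp\, e^{-\tau_j/T}.
\]
For $t\ge T$ take $k=\lceil3t/T\rceil\le4t/T$, so that
$5ka\le20\,\delta nt$. Then
\[
\Prob(\Gamma_t>20\,\delta nt)\le\Prob(\tau_k\le t)
\le e^{t/T}\Big(\frac23\Big)^k\le\Big(\frac{8e}{27}\Big)^{t/T},
\]
which proves the lemma because $8e<27$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n=\kappa N$ and $\delta=\epsilon^2/(320\kappa)$, and let $m,T,c$ be
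given by Lemma \ref{tail}. Suppose that
$N\ge N_0:=\max\{T,6Km/\epsilon\}$. Outside an event of probability at
most $e^{-cN}$ we have
$\Gamma_N\le20\,\delta\kappa N^2=(\epsilon N/4)^2$. Since $\Gamma$ is
nondecreasing, Lemma \ref{area} then gives, for all $t\in[0,N]$,
\[
\sup_x\Phi_t(x)-\sup_x\Phi_0(x)\le3Km+\frac{\epsilon N}2\le\epsilon N .
\]
The choice $C=e^{cN_0}$ makes \eqref{concl} true for $N<N_0$ as well.
\end{proof}

The form of the result used in hydrodynamics follows at once.

\begin{cor}
In the setting of Theorem \ref{main}, with probability at least
$1-2Ce^{-cN}$,
\[
\Delta_N(\eta^1_t,\eta^2_t)\le\Delta_N(\eta^1_0,\eta^2_0)+\epsilon
\qquad\text{for all }t\in[0,N].
\]
\end{cor}

\begin{proof}
The sum $\sigma=\sum_yd_t(y)$ is constant in time, and
$N\Delta_N(\eta^1_t,\eta^2_t)=\sup_x|\Phi_t(x)-\sigma|$. Apply Theorem
\ref{main} to $(\eta^1,\eta^2)$ and to $(\eta^2,\eta^1)$.
\end{proof}

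\section{The remaining lemma}\label{remaining}

To force a coalescence we push the particles of both processes as far as
they can go along a path joining the two discrepancies.

\begin{proof}[Proof of Lemma \ref{coal}]
Let $\Sigma$ be the set of finite sums of elements of the support of $p$.
By {\em (A2)} this support contains some $z_0>0$. The image of $\Sigma$
in the finite group $\IZ/z_0\IZ$ is closed under addition, hence is a
subgroup, and by {\em (A1)} it is the whole group. Adding multiples of
$z_0$, we see that $\Sigma$ contains all integers from some $M_0\ge1$ on.
So for $\ell\ge M_0$ there is a path $0=x_0,x_1,\dots,x_k=\ell$ with
$p(x_i-x_{i-1})>0$ for $1\le i\le k$. After erasing loops, its sites are
distinct. Let $P_\ell=\{x_0,\dots,x_k\}$. By translation invariance we
may suppose that $x=0$.

Call the succession of arrows $x_0\to x_1,\dots,x_{k-1}\to x_k$ a
\emph{round}. Consider the event that the arrows touching $P_\ell$ during
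$(0,1]$ form, in chronological order, exactly $Kk^2+1$ rounds, and all
have $U\le b(1,K-1)/B$. This event involves only the Harris system. Its
probability $q_\ell$ is positive, since the prescribed arrows have
positive rates and the arrows touching $P_\ell$ have finite total rate.

Suppose that it occurs, and let $\eta$ be either of the two processes. By
{\em (A3)} and {\em (A4)}, an arrow $x_{i-1}\to x_i$ of a round makes a
particle jump if and only if $\eta(x_{i-1})>0$ and $\eta(x_i)<K$. Each
such jump adds one to $\sum_i i\,\eta(x_i)$, which lies in $[0,Kk^2]$.
So some round produces no jump. From then until time $1$ the
configuration on $P_\ell$ is frozen, and for every $i$ either
$\eta(x_{i-1})=0$ or $\eta(x_i)=K$. This means that
$(\eta(x_0),\dots,\eta(x_k))$ has the form
\[
(0,\dots,0,j,K,\dots,K),\qquad 0\le j\le K,
\]
where either run may be empty. Any two vectors of this form are ordered
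coordinatewise. Thus at time $1$ at most one type of discrepancy is
present in $P_\ell$. Both types were present at time $0$, and no arrow
has joined $P_\ell$ to its complement. Hence a coalescence has taken
place in $P_\ell$.
\end{proof}

\end{document}
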